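\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bth}{{\bm\theta}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tW}{\widetilde W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Badly approximable points on convex curves and hypersurfaces:\\ the sharp smoothness for winning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
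An, Beresnevich and Velani proved that the set $\Bad_\bth(i,j)$ of inhomogeneous weighted badly approximable points is winning on every $C^2$ planar curve with non-vanishing curvature. We determine how far these hypotheses can be relaxed. Consider a convex curve of H\"older smoothness $s\ge1$ that departs from its chords of length $r$ by at least a multiple of $r^p$. We show that $\Bad_\bth(i,j)$ is absolute winning on the curve if $3p\le(2s-1)(1+1/\min\{i,j\})$. For every larger $p\ge2$ there is such a curve on which $\Bad(i,j)$ is not winning. In particular, when the curvature is bounded below, $C^2$ can be replaced by $C^{3/2}$, and $3/2$ is optimal. We also find the threshold for convex hypersurfaces in $\RR^n$. For equal weights and curvature bounded below, the critical smoothness is $1+1/n$.
\end{abstract}

{\small
\noindent\emph{Key words and phrases}: badly approximable points, convex hypersurfaces, Schmidt games

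\noindent\emph{AMS Subject classification}: 11J83, 11J13, 11K60}

\section{Introduction}

Let $n\ge2$ and let $\bw=(w_1,\dots,w_n)$ be a \emph{weight}, that is, a vector of positive numbers with sum $1$. Write $\|\cdot\|$ for the distance to $\ZZ$. For $\bth\in\RR^n$, put
$$
\Bad_\bth(\bw):=\Big\{z\in\RR^n:\ \inf_{q\in\NN}\ \max_{1\le k\le n}q^{w_k}\|qz_k-\theta_k\|>0\Big\}.
$$
We omit $\bth$ when it is zero, and in the plane we write $\bw=(i,j)$. The set $\Bad(\bw)$ is Lebesgue null, but it is winning for Schmidt's game (see \S\ref{games}). This is due to Schmidt \cite{Sch} for equal weights, to An \cite{An} for $n=2$, and to Beresnevich, Nesharim and Yang \cite{BNY1} in general. Wu \cite{Wu} has recently treated matrices.

A problem going back to Davenport asks for badly approximable points on a given curve or manifold. Throughout, $d:=n-1$ and $U\subset\RR^d$ is open and convex. For $f:U\to\RR$ let
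$$
\Bad^f_\bth(\bw):=\{x\in U:(x,f(x))\in\Bad_\bth(\bw)\}.
$$
Badziahin and Velani \cite{BV} and Beresnevich \cite{Ber} solved Davenport's problem by proving full dimension statements. In the plane these were strengthened as follows.

\begin{thmA}[An, Beresnevich and Velani \cite{ABV}]
Let $I$ be an interval and let $f\in C^2(I)$ have nowhere vanishing second derivative. Then $\Bad^f_\bth(i,j)$ is a $1/2$-winning subset of $I$ for every weight $(i,j)$ and every $\bth\in\RR^2$.
\end{thmA}

As noted in \cite{BNY1}, in the homogeneous case the conclusion can be upgraded to absolute winning. For analytic non-degenerate curves in $\RR^n$, absolute winning was proved by Beresnevich, Nesharim and Yang \cite{BNY2}, and in the inhomogeneous case by Datta and Shao \cite{DS1}. Most recently, Datta and Shao \cite{DS2} proved that $\Bad(\bw)$ is hyperplane absolute winning (HAW) on analytic non-degenerate manifolds that are graphs over the coordinates of largest weight.

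All these results on curved manifolds require at least two continuous derivatives. In the metric theory of planar curves, Beresnevich and Zorin \cite{BZ} weakened this requirement to a bi-Lipschitz condition on $f'$. The purpose of this paper is to find the amount of smoothness that the winning property needs.

\subsection{Convexity, smoothness and our results}

For $s\ge1$ write $s=k+t$ with $k\in\ZZ$ and $0<t\le1$. Let $\Lip^s(U)$ be the class of $C^k$ functions whose derivatives of order $k$ are locally H\"older with exponent $t$. Thus $\Lip^{3/2}=C^{1,1/2}$, the class $\Lip^2$ contains $C^2$, and $\Lip^1$ contains every convex function. For $p\ge2$ we call a continuous function $f$ on $U$ \emph{$p$-convex} if on each compact convex subset of $U$ there is $c>0$ with
$$
f(x)+f(y)-2f\Big(\frac{x+y}2\Big)\ \ge\ c\,|x-y|^p .
$$
For $p=2$ this is a lower bound on the curvature that makes sense without derivatives.

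\begin{theorem}\label{T:plane}
Let $(i,j)$ be a weight, $\sigma:=\min\{i,j\}$, $s\ge1$ and $p\ge2$. Let $I$ be an open interval and let $f\in\Lip^s(I)$ be such that $f$ or $-f$ is $p$-convex. If
\begin{equation}\label{E:plane}
p\ \le\ \frac{2s-1}{3}\Big(1+\frac1\sigma\Big),
\end{equation}
then $\Bad^f_\bth(i,j)$ is absolute winning on $I$ for every $\bth\in\RR^2$.
\end{theorem}

Since $\sigma\le1/2$, we obtain the following extension of Theorem A.

\begin{corollary}\label{C:plane}
If $f\in\Lip^{3/2}(I)$ and $f$ or $-f$ is $2$-convex, then $\Bad^f_\bth(i,j)$ is absolute winning on $I$ for all $(i,j)$ and $\bth$. Any countable intersection of such sets has Hausdorff dimension one.
\end{corollary}

\noindent\emph{Remark 1.} The corollary applies to curves that have no $C^2$ arc. An example is $f(x)=x^2+\sum_k2^{-k}|x-x_k|^{3/2}$ with $(x_k)$ dense in $I=(0,1)$. If $\sigma\le1/5$, then Theorem~\ref{T:plane} covers every $2$-convex curve, with no smoothness assumption. For all weights it covers $3$-convex $C^2$ curves, whose curvature may vanish on a Cantor set.

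\medskip

We next turn to hypersurfaces. For a weight with $w_1\ge\dots\ge w_n$ put
$$
p_*:=\Big(1+\frac1{w_n}\Big)\min\Big\{\frac{ns-n+1}{n+1},\ \frac{2s-1}3\Big\}.
$$
The minimum equals its first term for $s\le2$ and its second term for $s\ge2$. The two terms agree if $n=2$.

\begin{theorem}\label{T:main}
Let $w_1\ge\dots\ge w_n$, $s\ge1$ and $2\le p\le p_*$. If $n\ge3$ and $s=2$, assume that $p<p_*$. Then for every $p$-convex $f\in\Lip^s(U)$ and every $\bth\in\RR^n$, the set $\Bad^f_\bth(\bw)$ is HAW on $U$.
\end{theorem}

The threshold $p_*$ is optimal, even for Schmidt's original game.

\begin{theorem}\label{T:sharp}
Let $w_1\ge\dots\ge w_n$, $s\ge1$, $p\ge2$ and $p>p_*$. Then there is a $p$-convex $f\in\Lip^s(\RR^d)$ such that $\Bad^f(\bw)$ is not $\alpha$-winning for any $\alpha$. If $p=2$, then $f$ can be taken to be a compactly supported perturbation of $|x|^2/2$ that is arbitrarily small in the $\Lip^s$ norm.
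\end{theorem}

\noindent\emph{Remark 2.} In the plane the answer is complete, the boundary case included. After interchanging the axes if necessary, Theorem~\ref{T:sharp} gives a counterexample whenever \eqref{E:plane} fails. In particular, Corollary~\ref{C:plane} is false for every exponent below $3/2$.

\medskip

\noindent\emph{Remark 3.} For equal weights, the badly approximable points are winning on every $2$-convex $\Lip^s$ graph in $\RR^n$ if and only if $s\ge1+1/n$.

\medskip

\noindent\emph{Remark 4.} Theorems~\ref{T:main} and \ref{T:sharp} leave one case undecided, namely $n\ge3$, $s=2$, $p=p_*$. As in \cite{DS2}, the graph is taken over the coordinates of largest weight. This is no restriction for planar curves or for equal weights. We make no claim about other orderings when $n\ge3$.

\section{The main strategy}

In \S\S2--5 we work under the hypotheses of Theorem~\ref{T:main}. If $n\ge3$ and $s=2$, we may lower $s$ slightly. So we assume that $p\le p_*$ and that either $n=2$ or $s\ne2$. Put
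$$
\kappa:=1+1/w_n,\qquad \nu:=p/\kappa .
$$

The source of the threshold is easiest to see in the plane. A badly approximable point must avoid a strip of width about $H^{-\kappa}$ around each rational line of height $H$ and bounded slope. By $p$-convexity, such a strip can contain an arc of length $r$ only if $H$ is at most about $r^{-\nu}$. Near a flat arc of a $\Lip^s$ curve, the tangent lines at scale $r$ differ by $O(r^{s-1})$ in slope and $O(r^s)$ in position. Three nearly tangent rational lines therefore have determinant $O(H^3r^{2s-1})$. If $3\nu\le2s-1$, then with suitable constants they must be concurrent, and convexity leaves room for only two of them. If $3\nu>2s-1$, the curve can be bent so that its flat arcs lie on rational lines.

\subsection{Schmidt games and thin sets}\label{games}

All balls are closed and Euclidean, and $tB$ is the concentric dilate of $B$ by $t$. In Schmidt's $(\alpha,\beta)$-game, Bob and Alice alternately choose nested balls, starting with Bob. Each move of Alice multiplies the radius by $\alpha$, and each later move of Bob multiplies it by $\beta$. A set is \emph{$\alpha$-winning} if for every $\beta\in(0,1)$ Alice can force the common point of the balls to lie in it. It is \emph{winning} if this holds for some $\alpha$.

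In the hyperplane absolute game \cite{BFKRW} on $U$ with parameter $\beta\in(0,1/3)$, Bob first chooses a ball $B_0\subset U$ of radius $\rho_0$. When his current ball $B$ has radius $\rho$, Alice deletes the $\beta\rho$-neighbourhood of a hyperplane. Bob then chooses a ball of radius at least $\beta\rho$ in what remains of $B$. A set is \emph{HAW} on $U$ if for every $\beta$ Alice can force the intersection of Bob's balls to meet it. For $d=1$ this is McMullen's \emph{absolute winning} \cite{McM}. HAW sets have full dimension, are stable under countable intersections \cite{BFKRW}, and are $1/2$-winning \cite{GY}.

We fix $\beta$ and $B_0$. Note that Alice can at least halve the radius by choosing a hyperplane through the centre. By a \emph{convex surface} we mean the boundary of a convex subset of $\RR^d$. Hyperplanes are examples.

\begin{lemma}\label{L:avoid}
There is $\eta=\eta(\beta,d)\in(0,\beta)$ with the following property. Given a convex surface $\Sigma$ and a ball of Bob of radius $\rho$, Alice can force a ball $B'$ of radius in $[\eta\rho,\rho/2]$ with $3B'\cap\Sigma=\emptyset$.
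\end{lemma}

\begin{proof}
Alice first halves the radius. Suppose that the current ball $B$ has radius $r$ and that there is $y\in\Sigma\cap3B$. Alice chooses a supporting hyperplane at $y$, with outer unit normal $u$. She then makes halving moves until Bob's ball $B'$ has radius at most $\beta r/4$. Now $3B'\subset3B$, and $3B'$ is at distance at least $\beta r/2$ from the hyperplane. If $u'$ is an outer unit normal at some $y'\in\Sigma\cap3B'$, then
$$
u\cdot(y-y')\ge\beta r/2,\qquad u'\cdot(y-y')\le0,\qquad|y-y'|\le6r .
$$
Hence $|u-u'|\ge\beta/12$. When Alice repeats the procedure, the normals she uses are therefore pairwise $\beta/12$-separated. So it stops after a bounded number of moves.
\end{proof}

Dyadic cubes $Q$ are half-open, and $|Q|$ denotes the side length. Call $E\subset\RR^d$ \emph{$(\gamma,\tau)$-thin} if to each dyadic cube with $|Q|\le\rho_0$ one can attach a countable family $\mathcal F_Q$ of pairs $(\Sigma,h)$, with $\Sigma$ a convex surface and $h>0$, such that
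$$
\sum_{(\Sigma,h)\in\mathcal F_Q}\Big(\frac h{|Q|}\Big)^\gamma\le\tau,
\qquad
E\subset\bigcup_Q\ \bigcup_{(\Sigma,h)\in\mathcal F_Q}\{x\in Q:\dist(x,\Sigma)\le h\}.
$$
The next lemma adapts the potential function argument of Fishman, Simmons and Urba\'nski \cite[Appendix C]{FSU}; see also \cite{NS}.

\begin{lemma}\label{L:thin}
There are $\gamma,\tau>0$, depending only on $\beta$ and $d$, such that for any $(\gamma,3\tau)$-thin set $E$ Alice can make Bob's balls shrink to a point outside $E$.
\end{lemma}

\begin{proof}
Call the sets $\{x\in Q:\dist(x,\Sigma)\le h\}$ \emph{obstacles}. An obstacle is \emph{live} for a ball $B$ of radius $\rho$ if it meets $B$ and $|Q|>\rho$. Let $\Psi(B)$ be the sum of $(h/\rho)^\gamma$ over the live obstacles. Then $\Psi(B_0)=0$. We show that Alice can maintain $\Psi\le\eta^\gamma$ while the radii tend to zero. This suffices, since an obstacle containing the limit point would make $\Psi$ tend to infinity.

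Suppose that $\Psi(B)\le\eta^\gamma$. Then $h\le\eta\rho$ for all live obstacles. Cover $2B$ by boundedly many sets of diameter at most $\eta\rho$, and classify the live obstacles according to which of these sets $\Sigma$ meets. There are at most $N=N(\beta,d)$ classes. Take a class of largest total weight and a surface $\Sigma_0$ from it, or any $\Sigma_0$ if nothing is live. Lemma~\ref{L:avoid} applied to $\Sigma_0$ gives a ball $B'$ of radius $\rho'$. No obstacle of the chosen class meets $B'$, because its surface would then meet $2B'$, and $\Sigma_0$ would meet $3B'$.

Newly live obstacles come from cubes that meet $B'$ and have $\rho'<|Q|\le\rho$. There are at most $N'=N'(\beta,d)$ such cubes. Therefore
$$
\Psi(B')\le(1-1/N)\eta^{-\gamma}\Psi(B)+3N'\tau\eta^{-\gamma}\le1-1/N+3N'\tau\eta^{-\gamma}.
$$
This is at most $\eta^\gamma$ if first $\gamma$ and then $\tau$ is chosen small enough.
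\end{proof}

From now on, \emph{thin} means $(\gamma,\tau)$-thin for these values. Alice can avoid the union of any three thin sets.

\subsection{The winning strategy for Theorem \ref{T:main}}

\begin{proposition}\label{P:main}
There are thin sets $E_1,E_2$ and a constant $c_0>0$ such that, for every $x\in B_0\setminus(E_1\cup E_2)$, the point $z=(x,f(x))$ satisfies
\begin{equation}\label{E:bad}
\max_kq^{w_k}\|qz_k\|\ge c_0\qquad\text{for all }q\in\NN .
\end{equation}
\end{proposition}

Given the proposition, Alice wins the homogeneous game by avoiding $E_1\cup E_2$. A third thin set, constructed in \S\ref{inhom}, deals with $\bth$.

\section{Preliminaries for Proposition \ref{P:main}}

Fix a power of two $r_0\le\min\{\rho_0,1\}$ such that the closed $10dr_0$-neighbourhood $\Omega$ of $B_0$ lies in $U$. All balls below lie in $\Omega$. Implied constants may depend on $n,\bw,s,p,f$ and $\Omega$.

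We use two standard facts about a convex function $F$ with $|F|\le M$ on $B=B(x,r)$:
\begin{equation}\label{E:convex}
F\text{ is $O(M/r)$-Lipschitz on }\tfrac34B,\qquad F(y)\ge-M\big(1+2|y-x|/r\big)\ \text{ for all }y .
\end{equation}
For $a=(a_0,\dots,a_n)\in\RR^{n+1}$ and a ball $B$ of radius $r$, let
$$
F_a(x):=a_0+a_1x_1+\dots+a_dx_d+a_nf(x),\qquad|a|_B:=\max_B|F_a|,
$$
$$
W(B):=\min_{\ell\ \rm affine}\ \max_B|f-\ell|,\qquad\tW(B):=\min\{W(B),r^s\}.
$$

\begin{lemma}\label{L:basic}
Let $B'\subset B$ be balls of radii $r/K$ and $r$. Then
\begin{gather}
|a_n|r^p\ll|a_n|W(B)\le|a|_B,\label{E:lower}\\
|a|_B\ll K^s\big(|a|_{B'}+|a_n|\tW(B)\big).\label{E:extra}
\end{gather}
Moreover, $|a|_B\gg r^p$ for every non-zero $a\in\ZZ^{n+1}$.
\end{lemma}

\begin{proof}
Applying $p$-convexity to the ends of a diameter gives $W(B)\gg r^p$. The other inequality in \eqref{E:lower} holds by the definition of $W$. On $B$, the function $f$ is within $O(\tW(B))$ of a polynomial of degree at most $s$, namely its best affine approximation or its Taylor polynomial. The maximum of such a polynomial on $B$ is $O(K^s)$ times its maximum on $B'$. This gives \eqref{E:extra}. The last claim follows from \eqref{E:lower} if $a_n\ne0$, and is clear otherwise.
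\end{proof}

Given a Euclidean norm on $\RR^{n+1}$ and a rational subspace $V$, let $\cov(V)$ be the covolume of $V\cap\ZZ^{n+1}$ in $V$, with $\cov(\{0\})=1$. We need the classical inequality (see \cite[Lemma 5.6]{EMM})
\begin{equation}\label{E:sub}
\cov(V\cap V')\cov(V+V')\le\cov(V)\cov(V').
\end{equation}
As in \cite{EMM}, we combine it with the exponents $\phi(m):=m(n+1-m)$, which satisfy
\begin{equation}\label{E:phi}
2\phi(m)=\phi(m-t)+\phi(m+t)+2t^2 .
\end{equation}

Call a pair $(T,S)$ of powers of two \emph{admissible} if $T,S\ge1$ and $S^n\le T^{w_1-w_n}$. For such a pair put
$$
H_1:=T^{w_1}S^{2-n},\qquad H_k:=T^{w_k}S\quad(1<k<n),\qquad H_n:=T^{w_n}.
$$
Then $H_1\cdots H_n=T$ and $H_k\ge H_n\ge1$. For $z\in\RR^n$ define a linear map of determinant one by
$$
g_{T,S,z}\,a:=\big(T(a_0+a_1z_1+\dots+a_nz_n),\ a_1/H_1,\dots,a_n/H_n\big).
$$
The idea of a second diagonal parameter $S$ comes from \cite{BNY1,BNY2}.

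The lattice dual to $g_{T,1,z}\ZZ^{n+1}$ consists of the vectors $(q/T,(T^{w_k}(m_k-qz_k))_k)$ with $q,m_k\in\ZZ$. Mahler's compactness criterion therefore gives the familiar equivalence
\begin{equation}\label{E:dual}
z\in\Bad(\bw)\iff\inf\big\{|g_{T,1,z}\,a|:\ T\ge1,\ a\in\ZZ^{n+1}\setminus\{0\}\big\}>0 .
\end{equation}
A positive lower bound for this infimum yields \eqref{E:bad} with $c_0$ depending only on that bound and $n$.

Let $V$ be a rational subspace of dimension $m$, and let $\omega$ be the exterior product of a basis of $V\cap\ZZ^{n+1}$. Denote the coordinates of $g_{T,S,z}\,\omega$ by $P_I(z)$, where $I\subset\{0,\dots,n\}$ and $\#I=m$. Those with $0\notin I$ are constant. The others are affine in $z$: for $J\subset\{1,\dots,n\}$,
\begin{equation}\label{E:deriv}
\frac{\partial P_{\{0\}\cup J}}{\partial z_k}=\begin{cases}\pm TH_kP_{\{k\}\cup J}&\text{if }k\notin J,\\0&\text{if }k\in J.\end{cases}
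\end{equation}
Put
$$
N_{T,S}(V,B):=\max_{x\in B}\ \max_I|P_I(x,f(x))| .
$$
This equals $1$ for $V=\{0\}$ and $V=\RR^{n+1}$. We drop the subscripts when they are fixed.

\begin{lemma}\label{L:prod}
We have $N(V\cap V',B)\,N(V+V',B)\ll N(V,B)\,N(V',B)$.
\end{lemma}

\begin{proof}
Choose coordinates, and points $z,z'$ of the graph, at which the two factors on the left are attained. An affine function on a segment is smaller in modulus than a tenth of its maximum on less than a quarter of the segment. So at some point of $[z,z']$ each of the two coordinates has at least a tenth of its chosen modulus. Apply \eqref{E:sub} at that point. There the coordinates of $V$ and $V'$, being affine, are still bounded by $N(V,B)$ and $N(V',B)$.
\end{proof}

When $m\ge2$, the shape of the graph has little effect on $N(V,B)$.

\begin{lemma}\label{L:doubling}
Let $2\le m\le n$, $B=B(x,r)$ and $M=N(V,B)$. Then
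\begin{equation}\label{E:const}
rTH_k|P_I|\ll M\qquad\text{whenever }k\in I,\ 0\notin I .
\end{equation}
Consequently, $N(V,B')\ll KM$ for every $K\ge1$ and every ball $B'\subset KB$.
\end{lemma}

\begin{proof}
Let $k\in I$, $k\ne n$ and $J=I\setminus\{k\}$. Compare the values of $P_{\{0\}\cup J}$ above $x$ and above $x+re_k$, using \eqref{E:deriv}. If $n\in I$, then this coordinate does not depend on $z_n$, and we get \eqref{E:const}. Such a $k$ exists because $m\ge2$. As $H_n\le H_k$, the estimate follows for $k=n$ as well. If $n\notin I$, there is an extra term $O(rTH_n|P_{\{n\}\cup J}|)$, since $f$ is Lipschitz. This is $O(M)$ by the case just treated. Thus every $P_I$ is $O(M/r)$-Lipschitz in $z$, and the last claim follows.
\end{proof}

The following dichotomy is in the spirit of the local estimates in \cite{BNY1} and \cite[\S4]{Wu}. For our purposes it matters that $S$ affects neither $H_n$ nor the first coordinate of $g_{T,S,z}$.

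\begin{lemma}\label{L:gain}
There is $\delta=\delta(\bw)>0$ with the following property. Let $2\le m\le n$, let $B$ have radius $r\le1$, and suppose that $X:=rT^{1+w_1}\ge1$. Then there is an admissible pair $(T',S')$ with $S'\le X$, $r(T')^{1+w_1}\ge1$ and
$$
N_{T',S'}(V,2B)\ll X^{-\delta}N_{T,1}(V,B).
$$
\end{lemma}

\begin{proof}
Divide the coordinates for $(T,1)$ by $N_{T,1}(V,B)$. By Lemma~\ref{L:doubling}, all of them are $O(1)$ above $2B$, and $P_I\ll1/X$ if $1\in I$ and $0\notin I$. Let $P_{I_0}$ have the largest modulus among the coordinates with $0\notin I$.

\emph{Case (1).} Suppose that $w_1=w_n$, or $1\in I_0$, or $|P_{I_0}|\le X^{-1/2}$. In each instance $P_{I_0}\ll X^{-1/2}$, by \eqref{E:const}. Let $Y$ be the largest power of two not exceeding $X^{1/4}$, and take $(T',S')=(T/Y,1)$. This is admissible because $X\le T^2$. Coordinates with $0\in I$ are multiplied by at most $Y^{-w_n}$, and the others by at most $Y$. All of them become $O(X^{-w_n/4})$.

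\emph{Case (2).} Suppose that we are not in Case (1). If $0,1\in I$, the Pl\"ucker relation gives
$$
P_IP_{I_0}=\sum_{k\in I_0\setminus I}\pm P_{(I\setminus\{0\})\cup\{k\}}\,P_{(I_0\setminus\{k\})\cup\{0\}}\ll1/X .
$$
Hence all coordinates with $1\in I$ are $O(X^{-1/2})$ above $2B$. Let $Y$ be the largest power of two not exceeding $X^{(w_1-w_n)/(8n)}$, and take $(T',S')=(T/Y,Y^2)$. This is admissible since $Y^{2n+1}\le T^{w_1-w_n}$. The rows of $g$ with indices $0$, $1$, $k$ (where $1<k<n$) and $n$ are multiplied by
$$
Y^{-1},\qquad Y^{w_1+2n-4},\qquad Y^{w_k-2},\qquad Y^{w_n},
$$
respectively. If $1\notin I$, then $I$ contains an index other than $n$, so $P_I$ is multiplied by at most $Y^{w_n-1}\le Y^{-1/2}$. If $1\in I$, it is multiplied by at most $Y^{2n}\le X^{1/4}$. This gives the required estimate.

In both cases $Y^2\le X$, so $S'\le X$ and $r(T')^{1+w_1}\ge1$.
\end{proof}

\section{Proof of Proposition \ref{P:main}}

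The hypothesis $p\le p_*$ enters only through the following statement about nearly tangent rational hyperplanes. Its proof is given in \S\ref{tangent}.

\begin{lemma}\label{L:tangent}
There are a thin set $E_1$ and $c_1>0$ with the following property. If $x\in B_0\setminus E_1$, $\rho\le r_0$ and $B=B(x,\rho)$, then the vectors $a\in\ZZ^{n+1}$ with
\begin{equation}\label{E:tangent}
|a|_B\le c_1\rho^{-\nu}\,\tW(B)
\end{equation}
span a subspace of dimension at most two.
\end{lemma}

Put $\eps:=\delta/(2n^2)$ and $A:=s+2p+2$. Let $\eta>0$ now denote a number that is small in terms of $n,\bw,s,p$. Let $K_0$ be a power of two that is large in terms of all the constants so far, including $\gamma,\tau,c_1$. Implied constants will not depend on $K_0$. Set
$$
c:=K_0^{-A},\qquad b:=cS^{-\eps},\qquad b_m=b_m(S):=b^{\phi(m)} .
$$
Let $x\in B_0$ and let $r\le r_0$ be a power of two. We call $B=B(x,r)$ \emph{dangerous}, with \emph{witness} $(V,T,S)$, if $(T,S)$ is admissible, $V$ is rational of dimension $1\le m\le n$, and
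$$
X:=rT^{1+w_1}\ge1,\qquad N_{T,S}(V,B)\le b_m .
$$
Each $P_{\{0\}\cup J}$ is an integral affine function multiplied by $T/\prod_{k\in J}H_k\ge T^{w_n}$, and not all of these functions vanish identically. By Lemma~\ref{L:basic}, every witness therefore satisfies
\begin{equation}\label{E:small}
r^pT^{w_n}\ll c .
\end{equation}

Let $G$ be the set of points of $B_0$ that are not the centre of any dangerous ball. Let $x\in G$ and $z=(x,f(x))$. For large $T$ choose $r$ with $1\le X<2$. For every primitive $a\in\ZZ^{n+1}$ we then have
$$
c^n<N_{T,1}(\RR a,B(x,r))\ll|g_{T,1,z}\,a| .
$$
The finitely many small values of $T$ are harmless. By \eqref{E:dual}, the bound \eqref{E:bad} holds on $G$ with a uniform $c_0$. It remains to show that $E_2:=B_0\setminus(G\cup E_1)$ is thin.

For each $x\in E_2$ let $B=B(x,r)$ be the largest dangerous ball centred at $x$, and fix a witness $(V,T,S)$. By \eqref{E:small} we have $2r\le r_0$, and by maximality $2B$ is not dangerous. It follows that for any rational $V'$ of dimension $2\le m'\le n$,
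\begin{equation}\label{E:max}
N_{T,S}(V',B)\le Mb_{m'}\quad\Longrightarrow\quad M\gg1\ \text{ and }\ X^{\delta/2}\ll MS^n .
\end{equation}
The first conclusion comes from Lemma~\ref{L:doubling}. For the second, note that $N_{T,1}\le S^nN_{T,S}$. So Lemma~\ref{L:gain} gives
$$
c^{\phi(m')}X^{-\delta/2}\le b_{m'}(S')<N_{T',S'}(V',2B)\ll X^{-\delta}S^nMc^{\phi(m')} .
$$

If $m=1$, write $V=\RR a$ with $a$ primitive and $a_n\ge0$. By \eqref{E:lower},
\begin{equation}\label{E:an}
a_n\le b_1T^{w_n},\qquad a_nr^p\ll b_1/T,\qquad\text{and hence}\quad a_n\ll b_1r^{-\nu}.
\end{equation}
Let $K$ be the largest power of two such that
\begin{equation}\label{E:K}
K\le K_0(SX)^\eta\qquad\text{and, if }m=1,\qquad a_nK^{s+\nu+1}\le r^{-\nu}.
\end{equation}
Then $K\ge K_0$, by \eqref{E:an} and the choice of $c$. Since $SX\le T^3$ and $\eta$ is small, \eqref{E:small} gives $Kr\ll K_0r^{1/2}\ll K_0c^{1/(2p)}$. In particular $4dKr\le r_0$. Let $Q$ be the dyadic cube of side $Kr$ containing $x$. We call $(Q,K)$ the \emph{type} of $x$. It determines $r$.

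\begin{lemma}\label{L:count}
The points of $E_2$ of a given type $(Q,K)$ have $O((\log K)^2)$ chosen witnesses in total.
\end{lemma}

\begin{proof}
We first count the pairs $(T,S)$. One of the conditions \eqref{E:K} fails for $2K$. If it is the first, then $1\le S,X\le(2K)^{1/\eta}$. If it is the second, then $a_n\gg K^{-A}r^{-\nu}$. Since $p-\nu=\nu/w_n$, \eqref{E:an} now gives
$$
\log S\ll\log K,\qquad|\log(Tr^{\nu/w_n})|\ll\log K .
$$
So there are $O((\log K)^2)$ pairs. We fix one of them and show that at most two subspaces of each dimension $m$ occur.

\emph{Case (1).} Suppose that $m\ge2$. By \eqref{E:max} with $M=1$ we have $X\ll S^{2n/\delta}$. As $\eta$ is small, $K\ll K_0S^\eps$, and so $Kb\ll K_0c$. Let $V\ne V'$ belong to the points $x,x'$, and put $B=B(x,r)$. By Lemma~\ref{L:doubling}, both $N(V,2B)$ and $N(V',2B)$ are $O(Kb_m)$. If $\dim(V\cap V')=m-t$, then Lemma~\ref{L:prod} and \eqref{E:phi} give
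$$
N(V\cap V',2B)\,N(V+V',2B)\ll(Kb)^2b_{m-t}b_{m+t}.
$$
Since $K_0c$ is small, one of the two factors is strictly below its threshold. The corresponding subspace is neither $\{0\}$ nor $\RR^{n+1}$, because $b_0=b_{n+1}=1$. Thus $2B$ is dangerous, a contradiction.

\emph{Case (2).} Suppose that $m=1$. Let $x$ be one of the points under consideration. We claim that no rational plane $V'$ satisfies
\begin{equation}\label{E:noplane}
N(V',B(x,r))\ll K^sb_1^2 .
\end{equation}
Indeed, $b_1^2=b^2b_2$, so \eqref{E:max} would give $S^{2\eps}\ll K^sc^2$ and $X^{\delta/2}\ll K^sc^2S^n$. Then $SX\ll(K^sc^2)^D$ for some $D=D(\bw)>0$. If $\eta sD\le1$, this and \eqref{E:K} imply $1\ll K_0^sc^2$, which is false.

Put $h:=b_1/T$. Let $B^*$ be the ball of radius $\rho=2\sqrt d\,Kr$ centred at one of our points. It contains all the balls $B(x,r)$ in question. By \eqref{E:extra}, each witness vector $a$ satisfies
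$$
|a|_{B^*}\ll K^s\big(h+a_n\tW(B^*)\big).
$$
Assume that there are three distinct witness vectors. If one of them had $a_n\tW(B^*)\le h$, its exterior product with another would give \eqref{E:noplane} on the ball of the latter. So all three have $a_n\tW(B^*)>h$. In particular $a_n>0$, and by \eqref{E:K},
$$
|a|_{B^*}\ll K^sa_n\tW(B^*)\ll K_0^{-1}\rho^{-\nu}\tW(B^*).
$$
By Lemma~\ref{L:tangent} the three vectors lie in a plane. They are pairwise independent and have positive last coordinates. So we can label them in such a way that
$$
a=t'a'+t''a'',\qquad t'\ge t''>0 .
$$
Let $B$ be the ball belonging to $a$, and put $t:=\min\{t',1\}$. The functions $F_{a'}$ and $F_{a''}$ are convex, so by \eqref{E:convex} they are at least $-O(Kh)$ on $B$. Also $t'F_{a'}+t''F_{a''}=F_a\le h$ on $B$. Hence $|a'|_B\ll Kh/t$. On the other hand, $|a_k|\le2tb_1H_k$ for $1\le k\le n$. Together with $|a|_B\le h$ and $|a'_k|\le b_1H_k$, these bounds show that every coordinate of $g_{T,S,z}(a\wedge a')$ is $O(Kb_1^2)$ above $B$. This gives \eqref{E:noplane}, a contradiction.
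\end{proof}

We can now complete the proof. Let $x\in E_2$. As $2B$ is not dangerous, there is $I$ such that $F(y):=\pm P_I(y,f(y))$ has modulus greater than $b_m$ somewhere on $2B$. However, $|F(x)|\le b_m$. Choose the sign so that $F$ is convex. Then $x$ is within $2r=2|Q|/K$ of the boundary of one of the convex sets
$$
\{y\in\Omega:F(y)\le b_m\},\qquad\{y\in\Omega:F(y)<-b_m\}.
$$
Attach these boundaries to $Q$, with width $2r$. By Lemma~\ref{L:count}, the total weight attached to $Q$ is
$$
\ll\sum_{K=2^k\ge K_0}(\log K)^2(2/K)^\gamma .
$$
This is at most $\tau$ for large $K_0$. So $E_2$ is thin, and Proposition~\ref{P:main} is proved modulo Lemma~\ref{L:tangent}.\qed

\subsection{Proof of Lemma \ref{L:tangent}}\label{tangent}

The letters $c,\eps,\eta,K$ are given new meanings in this subsection.

For $B=B(y,r)$ let $\ell$ attain $W(B)$, and write $F_a=G_a+a_n(f-\ell)$ with $G_a$ affine. By \eqref{E:lower}, the Euclidean norm
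$$
\big(G_a(y)^2+r^2|\nabla G_a|^2+W(B)^2a_n^2\big)^{1/2}
$$
is comparable to $|a|_B$. Denote the corresponding covolumes by $\cov_B$. Then $\cov_B(\RR^{n+1})=r^dW(B)$.

If $n=2$, three independent solutions of \eqref{E:tangent} would give
$$
\rho W(B)\ll\big(c_1\rho^{-\nu}\tW(B)\big)^3\le c_1^3\rho^{2s-3\nu}W(B).
$$
Since $3\nu\le2s-1$, this is impossible for small $c_1$. So $E_1=\emptyset$ will do. From now on $n\ge3$, and hence $s\ne2$.

\medskip

\emph{Step 1. Normalised covolumes.} We consider dyadic cubes $Q$ that meet $B_0$ and have $|Q|\le r_0$. Let $B_Q$ be the concentric ball of radius $r=2\sqrt d\,|Q|$. We abbreviate $|a|_{B_Q}$, $W(B_Q)$, and so on, to $|a|_Q$, $W_Q$. For $Q'\subsetneq Q$ put
$$
R:=|Q|/|Q'|,\qquad\lambda:=RW_{Q'}/W_Q .
$$
We have $B_{Q'}\subset\frac34B_Q$, and there $f-\ell$ is $O(W_Q/r)$-Lipschitz by \eqref{E:convex}. Hence $\lambda\ll1$. Estimating $G_a$ and its gradient from $B_{Q'}$, we also get
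$$
|a|_Q\ll R|a|_{Q'}+|a_n|W_Q\ll(R/\lambda)|a|_{Q'} .
$$

Let $V$ have dimension $1\le m\le n$. Let $t_1\ge\dots\ge t_m$ be the singular values of the identity map of $V$, from the norm of $Q$ to that of $Q'$. Their product is $\cov_{Q'}(V)/\cov_Q(V)$. The last display gives $t_m\gg\lambda/R$. If $m\ge2$, then its first inequality, applied on $V\cap\{a_n=0\}$, gives $t_{m-1}\gg1/R$. Finally, $t_1\gg|F_a(x)|$ whenever $x\in Q'$, $a\in V$ and $|a|_Q=1$.

Let $s_0:=\min\{s,2\}$. If $s>2$, put $\eps:=0$. If $s<2$, fix $\eps\in(0,1]$ with $(1+\eps)(s-1)\le1$. Fix $C$ such that $W_Q+r^s\le Cr^{s_0}$ for all $Q$. For $0\le m\le n+1$, $e:=1-m/(n+1)$ and a small $c>0$, define
$$
\Phi_Q(V):=\frac{\cov_Q(V)}{c^{\phi(m)}\,(r^dW_Q)^{1-e}\,\mu_Q^{(1+\eps)e}},\qquad\mu_Q:=\frac{W_Q}{Cr^{s_0}}\le1 .
$$
On passing from $Q$ to $Q'$, the denominator is multiplied by
$$
(\lambda R^{-n})^{1-e}(\lambda R^{s_0-1})^{(1+\eps)e}\le\lambda^{1+\eps e}R^{1-m}.
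$$
So for $1\le m\le n$, with $x$ and $a$ as above,
\begin{align}
\Phi_{Q'}(V)/\Phi_Q(V)&\gg\lambda^{-\eps e}R^{-1}\gg R^{-1},\label{E:triv}\\
\Phi_{Q'}(V)/\Phi_Q(V)&\gg\begin{cases}|F_a(x)|&\text{if }m\ge2,\\|F_a(x)|/\lambda&\text{if }m=1.\end{cases}\label{E:prot}
\end{align}
Note that $\Phi_Q(\RR^{n+1})=1$ and $\Phi_Q(\{0\})\ge1/\mu_Q\ge1$. Call $Q$ \emph{good} if $\Phi_Q(V)\ge1$ for every rational $V$. Let $E_1$ be the set of points of $B_0$ that lie in a cube that is not good.

\medskip

\emph{Step 2. The set $E_1$ is thin.} Let $K_1$ be large. Put
$$
k_Q:=\Big(\frac{Cr^{s_0}}{W_Q+r^s}\Big)^{1/2},\qquad K(Q,1):=K_1k_Q,\qquad K(Q,m):=K_1\quad(2\le m\le n).
$$
Then $1\le k_Q^2\le1/\mu_Q$, and $k_Q\ll1$ if $s<2$. Suppose that $Q'$ is a child of $Q$. Applying \eqref{E:extra} to the difference between $f$ and its best affine approximation on $B_{Q'}$ gives $W_Q\ll W_{Q'}+r^s$. So $k_{Q'}\ll k_Q$.

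We choose $c$ small in terms of $K_1$. In particular, we arrange that $\Phi_Q(V)\ge K(Q,m)$ for all $V$ of dimension $1\le m\le n$ and each of the finitely many cubes with $|Q|=r_0$. In this step, implied constants depend on neither $K_1$ nor $c$.

Let $x\in E_1$. Let $Q''$ be the largest cube containing $x$ that is not good, and take $V$ with $\Phi_{Q''}(V)<1$. Let $m=\dim V$, and let $Q\supset Q''$ be the smallest cube with
$$
\Phi_Q(V)\ge K:=K(Q,m).
$$
Then $Q\ne Q''$, so $Q$ is good. Applying \eqref{E:triv} to the child of $Q$ containing $x$, and to $Q''$, gives
$$
\Phi_Q(V)\ll K,\qquad|Q|/|Q''|\gg K .
$$
If $V'\ne V$ also has dimension $m$, then \eqref{E:sub} and \eqref{E:phi} give
$$
\Phi_Q(V)\Phi_Q(V')\ge c^{-2}\Phi_Q(V\cap V')\Phi_Q(V+V')\ge(cK_1)^{-2}K^2 .
$$
For $m=1$ we have used $V\cap V'=\{0\}$ here. Since $cK_1$ is small, $V$ is determined by $Q$ and $m$. We now locate $x$ in terms of $Q$ and $V$.

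Suppose that $m\ge2$. Fix $a\in V$ with $a_n=0$ and $|a|_Q=1$. By \eqref{E:prot} for $Q''$, we have $|F_a(x)|\ll1/K_1$. As $F_a$ is affine, $x$ is within $O(r/K_1)$ of the hyperplane $\{F_a=0\}$.

Suppose that $m=1$. Fix $a\in V$ with $a_n\ge0$ and $|a|_Q=1$. Put
$$
\eta:=1/(2s+2),\qquad B':=B(x,K^{-\eta}r),\qquad M:=|a|_{B'}\le1 .
$$
By \eqref{E:extra},
\begin{equation}\label{E:M}
1\ll K^{s\eta}\big(M+a_n\tW_Q\big).
\end{equation}
Let $Q'\ni x$ be any cube with $B_{Q'}\subset\frac34B'$. By \eqref{E:convex}, the oscillation of $F_a$ on $B_{Q'}$ is $O(MK^\eta/R)$. This bounds $a_nW_{Q'}$, so $\lambda a_nW_Q\ll MK^\eta$. Multiplying \eqref{E:M} by $\lambda$, we obtain
\begin{equation}\label{E:lam}
\lambda\ll K^{1/2}M .
\end{equation}
This applies to $Q'=Q''$, and then \eqref{E:prot} gives $|F_a(x)|\ll K^{-1/2}M$. Hence $|F_a(x)|<M/4$.

We claim that $M\gg K^{-D}$ for some $D=D(n,s,p)$. First let $s<2$. Take $Q'$ as above with $R\asymp K^\eta$, so that $Q''\subset Q'\subsetneq Q$. The minimality of $Q$ gives $\Phi_{Q'}(V)\ll K$. By \eqref{E:triv} we have $\lambda^{\eps e}\gg K^{-\eta}$, and the claim follows from \eqref{E:lam}.

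Now let $s>2$. By \eqref{E:M} we may assume that $a_n\tW_Q\gg K^{-1/2}$. Then $a_n\gg K^{-1/2}$ and $W_Q\le1/a_n\ll K^{1/2}r^s$. It follows that $K^2\ge k_Q^2\gg K^{-1/2}r^{2-s}$, and so $r\gg K^{-3/(s-2)}$. The claim follows from $M\gg a_n(K^{-\eta}r)^p$.

Choose a power of two $t\in(M/4,M/2]$. By the claim there are $O(\log K)$ possible values of $t$. The ball $B'$ meets the boundary of one of the two convex sets $\{y\in\Omega:F_a(y)\le\pm t\}$. Thus $x$ is within $K^{-\eta}r$ of one of $O(\log K)$ convex surfaces that depend only on $Q$.

Altogether, the weight attached to each $Q$ is $\ll K_1^{-\gamma}+\sup_{K\ge K_1}K^{-\eta\gamma}\log K$. For large $K_1$ the set $E_1$ is thin.

\medskip

\emph{Step 3. Conclusion.} Implied constants may now depend on $c$. Let $x\in B_0\setminus E_1$, and take $Q\ni x$ with $\rho\le|Q|<2\rho$. A solution of \eqref{E:tangent} has $|a_n|\le c_1\rho^{-\nu}$ by \eqref{E:lower}. So $|a|_Q\ll c_1r^{-\nu}\tW_Q$ by \eqref{E:extra}. Suppose that three solutions span a three-dimensional space $V$. Since $Q$ is good,
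$$
\big(c_1r^{-\nu}\tW_Q\big)^3\gg\cov_Q(V)\gg\big(r^d\tW_Q\big)^{\frac3{n+1}}\big(r^{-s_0}\tW_Q\big)^{\frac{(1+\eps)(n-2)}{n+1}} .
$$
The exponent of $\tW_Q$ on the right is less than $3$, and $\tW_Q\le r^s$. So the inequality between the outer terms persists with $r^s$ in place of $\tW_Q$. It then reads
$$
c_1^3\gg r^{3(\nu-\nu_*)},\qquad\nu_*:=\frac{ns-n+1}{n+1}-\frac{(1+\eps)(s-s_0)(n-2)}{3(n+1)} .
$$
For $s<2$ the last term vanishes. For $s>2$ we have $\nu_*=(2s-1)/3$. In both cases $\nu_*=p_*/\kappa\ge\nu$, so $c_1\gg1$. Choosing $c_1$ small proves the lemma.\qed

\section{The inhomogeneous case: establishing Theorems \ref{T:main} and \ref{T:plane}}\label{inhom}

We use the differencing argument of \cite{BV3} and \cite[\S5]{ABV}. Let $c_2\le r_0$ be small in terms of $c_0$, and let $c_3\le c_2$. Let $E_3$ be the set of $x\in B_0\setminus(E_1\cup E_2)$ for which $z=(x,f(x))$ satisfies
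$$
\max_kq^{w_k}\|qz_k-\theta_k\|<c_3
$$
for some $q\in\NN$. For such $x$ fix $q$, and let $T$ be the power of two with $T\le q<2T$. Assign $x$ to the dyadic cube $Q\ni x$ with
$$
\tfrac12c_2T^{-1-w_1}<|Q|\le c_2T^{-1-w_1}.
$$
The cube determines $T$. If $x,x'$ are assigned to the same cube, then for every $k$,
$$
\|(q-q')z_k\|\le\|qz_k-\theta_k\|+\|q'z'_k-\theta_k\|+q'|z_k-z'_k|\ll c_2T^{-w_k}.
$$
As $|q-q'|<T$, \eqref{E:bad} forces $q=q'$. Since $q|x_1-x'_1|\ll c_2$, the numbers $qx_1-\theta_1$ and $qx'_1-\theta_1$ have the same nearest integer. So all the points assigned to $Q$ lie within $2(c_3/c_2)|Q|$ of a single hyperplane. For small $c_3$ the set $E_3$ is thin.

By Lemma~\ref{L:thin}, Alice can force the outcome into $B_0\setminus(E_1\cup E_2\cup E_3)$, which is contained in $\Bad^f_\bth(\bw)$. This proves Theorem~\ref{T:main}.\qed

\medskip

In Theorem~\ref{T:plane} we may assume that $f$ is convex, by changing the signs of $f$ and $\theta_2$. If $j\le i$, the statement is the case $n=2$ of Theorem~\ref{T:main}. If $i<j$, Alice first deletes a neighbourhood of the minimum point of $f$, if there is one. Play continues in an open interval on which $f$ is monotone and bi-Lipschitz. There the inverse function $g$ lies in $\Lip^s$. The Lipschitz bounds show that its midpoint deviations are comparable to those of $f$, so $g$ or $-g$ is $p$-convex. We apply the previous case to $g$, with the coordinates interchanged. Absolute winning is preserved by bi-Lipschitz maps \cite{McM}, and Theorem~\ref{T:plane} follows.\qed

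\section{The proof of Theorem \ref{T:sharp}}

Put $m:=n$ if $s<2$ and $m:=2$ otherwise. In this section we let
$$
\nu:=\frac{m(s-1)+1}{m+1},
$$
so the hypothesis reads $p>\kappa\nu$. Keeping $m$ fixed, we increase $s$ slightly so that this inequality persists. Then $s>1$ and $p>(m+1)\nu>s$. It suffices to construct $f$ in $\Lip^{s'}$, where $s'<s$ is the original exponent. We first deal with a single $\alpha\in(0,1/2]$.

\subsection{A tree of convex modifications}

Write $x=(x^\circ,x^\perp)\in\RR^{m-1}\times\RR^{n-m}$. Choose a finite $\alpha/2$-dense subset $\Xi$ of the unit ball whose points have distinct projections $\xi^\circ$. Choose $\varrho\le\alpha/10$ such that these projections are $10\varrho$-separated. Let $c_*=c_*(d)\in(0,1)$ be small, and put
$$
\vartheta:=c_*\varrho/2,\qquad|x|_*^2:=|x^\circ|^2+\vartheta^2|x^\perp|^2,\qquad E(y,r):=\{x:|x-y|_*\le r\}.
$$
Let $R$ be large in terms of these data, and let $L:=\varrho R/16$. As $s>1$, we may assume that $L\ge2\max\{1,R^{2-s}\}$. Put $r_k:=r_0R^{-k}$, where for now $r_0=1$. We shall choose numbers $\lambda_k$ with
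\begin{equation}\label{E:lambda}
\lambda_0=1,\qquad r_k^{p-2}\le\lambda_k\le r_k^{s-2},\qquad\lambda_{k+1}\le L\lambda_k .
\end{equation}

At level $k$ we shall have a smooth convex function $f_k$ and a finite set of centres $y$ such that
\begin{equation}\label{E:cell}
f_k(x)=\ell_y(x^\circ)+\tfrac12\lambda_k|x-y|_*^2\qquad\text{on the \emph{cell} }E(y,2r_k),
\end{equation}
with $\ell_y$ affine. At level $0$ there is one centre $y$, on the $x_1$-axis. To obtain $f_0$, take a regularised maximum of $|x-y|^2$ and $\frac12|x-y|_*^2+C$ with $C$ large, and add the tangent affine function of $|x|^2$ at $y$. Then $f_0$ has positive definite Hessian, satisfies \eqref{E:cell}, and equals $|x|^2$ outside a bounded set.

Let $\psi_1(t)=t^2/2$. Choose smooth even functions $\psi_0,\psi_L$ that agree with $\psi_1$ for $|t|\ge\varrho/4$ and satisfy
$$
\psi_0''\ge0,\quad\psi_L''\ge\tfrac14\ \text{ on }\RR,\qquad\psi_0''=0,\quad\psi_L''=L\ \text{ on }[-2/R,2/R].
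$$
This is possible because $2L/R=\varrho/8$. Define $\psi_u$ for $0<u\le L$ by piecewise linear interpolation in $u$ between $0$, $1$ and $L$. Then $\psi_u''=u$ on $[-2/R,2/R]$, $\psi_u''\ge\frac14\min\{u,1\}$ everywhere, and $|\psi_u(0)|\le1$.

We now pass from level $k$ to level $k+1$. Write $r=r_k$, $\lambda=\lambda_k$ and $u=\lambda_{k+1}/\lambda_k$. For each centre $y$ and each $\xi\in\Xi$ we choose one \emph{successor}
$$
y'=y+r(\xi+\zeta),\qquad|\zeta|\le\varrho,\quad\zeta^\perp=0 .
$$
The \emph{zones} $E(y',\varrho r)$ lie in the cell of $y$ and are at least $6\varrho r$ apart. Let $\ell$ be the tangent affine function of $f_k$ at $y'$. On the zone put
$$
f_{k+1}(x):=\ell(x)+\lambda r^2\psi_u\Big(\frac{|x-y'|_*}r\Big)+\chi\Big(\frac{|x-y'|_*}{\varrho r}\Big)A(x),
$$
and outside the zones put $f_{k+1}:=f_k$. Here $\chi$ is a fixed smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. The function $A$ is affine, with $|A|\le c_*\lambda\varrho^2r^2$ on the zone.

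With respect to $|\cdot|_*$, the Hessian of the last term has norm at most $\lambda/2$ if $c_*$ is small. It vanishes wherever $\psi_u$ differs from $\psi_1$. So the Hessian of $f_{k+1}$ on the zone is at least $\frac14\min\{\lambda_k,\lambda_{k+1}\}$.

The part of $\ell$ that depends on $x^\perp$ is $\lambda\vartheta^2(y'-y)^\perp\cdot(x-y')^\perp$. On the zone its modulus is at most $\frac12c_*\lambda\varrho^2r^2$. We let $A$ be the negative of this part plus an affine function $A^\circ(x^\circ)$ obeying the same bound. Then \eqref{E:cell} holds at level $k+1$, with
\begin{equation}\label{E:ell}
\ell_{y'}-\ell_y=\tfrac12\lambda|y'-y|_*^2+\lambda(y'-y)^\circ\cdot(x-y')^\circ+\lambda r^2\psi_u(0)+A^\circ .
\end{equation}
We remain free to choose $\zeta$ and $A^\circ$ separately for each successor. Whatever the choices, the following three statements hold, with constants depending on $\alpha$ and $R$.

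\begin{itemize}
\item[(a)] The derivatives of order $l$ of $f_{k+1}-f_k$ are $O_l(\lambda_kr_k^{2-l})$, and hence $O_l(r_k^{s-l})$. So the $f_k$ converge to a convex function $f\in\Lip^{s'}$. By \eqref{E:lambda} the numbers $\lambda_kr_k^2$ decrease geometrically. Thus $|f-\ell_y|\ll\lambda_kr_k^2$ on each cell of level $k$. By \eqref{E:ell}, the gradients of the $\ell_y$ are bounded.

\item[(b)] The function $f$ is $p$-convex. By convexity it is enough to check this on short segments in a compact set. The cells of level $k$ have diameter at most $D_k:=4r_k/\vartheta$ and, as $R$ is large, are at least $D_k$ apart. Consider a segment of length between $6D_k$ and $6RD_k$. Its middle half contains an open subsegment of length $D_k$ that misses these cells. There $f=f_k$ has second derivative $\gg r_k^{p-2}$. So the second difference of $f$ on the whole segment is $\gg r_k^p$.

\item[(c)] In the $(\alpha,1/(\alpha R))$-game, Bob can choose his $k$th ball to be $B(y,r_k)$ with $y$ a centre of level $k$. Indeed, any reply of Alice contains $B(y+r_k\xi,\alpha r_k/2)$ for some $\xi\in\Xi$, and hence contains $B(y',r_{k+1})$. The outcome then lies in a cell of every level. The same strategy works for any larger $\alpha$, with the same $R$.
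\end{itemize}

\subsection{Making the cells flat and rational}

For an integer vector $a=(a_0,a^\circ,a_n)\in\ZZ^{m+1}$ and a centre $y$ of level $k$, let $G_a(x^\circ):=a_0+a^\circ\cdot x^\circ+a_n\ell_y(x^\circ)$. With $r=r_k$, put
$$
\Gamma_y:=\big\{r^\nu\big(r^{-s}G_a(y^\circ),\ r^{1-s}\nabla G_a,\ a_n\big):a\in\ZZ^{m+1}\big\}.
$$
By the definition of $\nu$, this lattice has covolume one. For a successor $y'$ we have $\Gamma_{y'}=D\,u_t\,\Gamma_y$, where
\begin{gather*}
D:=\operatorname{diag}(R^{s-\nu},R^{s-1-\nu},\dots,R^{s-1-\nu},R^{-\nu}),\\
u_t(v_0,v^\circ,v_n):=(v_0+t_1\cdot v^\circ+t_3v_n,\ v^\circ+v_nt_2,\ v_n),\\
t=(t_1,t_2,t_3):=\big(r^{-1}(y'-y)^\circ,\ r^{1-s}\nabla(\ell_{y'}-\ell_y),\ r^{-s}(\ell_{y'}-\ell_y)((y')^\circ)\big).
\end{gather*}
Call the level $k$ \emph{free} if $\lambda_k=r_k^{s-2}$. At a free level, \eqref{E:ell} shows that by varying $\zeta$ and $A^\circ$ we can make $t$ any point of a certain ball in $\RR^{2m-1}$. Its radius is bounded below, and its centre is bounded, independently of $k$, $y$ and $R$. We always take $t$ in this ball at a free level.

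Let $\Delta(\Gamma)$ be the minimum of $\cov(V)^{1/(l(m+1-l))}$ over the $\Gamma$-rational subspaces $V$ of dimension $1\le l\le m$. The next lemma is an elementary form of the drift inequalities of \cite{EMM}.

\begin{lemma}\label{L:steer}
If $R$ is large, there is $\delta_0>0$ with the following property. If $y$ belongs to a free level and $\Delta(\Gamma_y)\ge\delta$ with $0<\delta\le\delta_0$, then each successor can be chosen so that $\Delta(\Gamma_{y'})\ge2\delta$.
\end{lemma}

\begin{proof}
The \emph{leading part} of an $l$-vector, $1\le l\le m$, consists of the coordinates whose index set contains the first index and not the last. The matrix $D$ multiplies it by a positive power of $R$.

The maps $u_t$ form a unipotent group, and every $l$-vector fixed by this group equals its leading part. Consider the $l$-vectors $\omega$ such that $u_t\omega$ has zero leading part for all $t$. They form an invariant subspace with no non-zero fixed vector. By Engel's theorem this subspace is trivial. So for $\omega\ne0$ the leading part of $u_t\omega$ is a non-zero polynomial in $t$. By compactness, given one non-zero $l$-vector $\omega_l$ for each $l$, we can choose $t$ so that all these leading parts are $\gg|\omega_l|$, with a constant independent of $R$. For large $R$ it follows that
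$$
|Du_t\omega_l|\ge2^{l(m+1-l)}|\omega_l|\qquad(1\le l\le m).
$$

Now fix $R$. There is $C=C(R)$ such that subspaces with $\cov(V)>C\delta^{l(m+1-l)}$ meet the required bound for every choice of $t$. By \eqref{E:sub} and \eqref{E:phi} in $\RR^{m+1}$, there is at most one other subspace in each dimension, provided that $C\delta_0<1$. We choose $t$ for these subspaces as above.
\end{proof}

We now repeat the following cycle indefinitely.

\emph{Recovery.} Put $\lambda_{k+1}=\min\{L\lambda_k,r_{k+1}^{s-2}\}$ and make arbitrary choices until a free level is reached. This takes finitely many steps, because $LR^{s-2}\ge2$.

\emph{Steering.} Keep the levels free, and use Lemma~\ref{L:steer} until $\Delta(\Gamma_y)\ge\delta_0$ for every centre of the current level $k$. This also takes finitely many steps. The lattices $\Gamma_y$ then have covering radius bounded in terms of $\delta_0$.

\emph{Flattening.} Put $\lambda_{k+1}=r_{k+1}^{p-2}$. For a given successor, fix $t_1$ at its central value. For $v_n>0$, the equation $u_tv=(0,0,v_n)$ means that
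$$
t_2=-v^\circ/v_n,\qquad t_3=-(v_0+t_1\cdot v^\circ)/v_n .
$$
The vectors $v$ for which these values are available fill a cone of aperture $\gg1$. This cone contains a point of $\Gamma_y$ with $0<v_n\ll1$, and we choose $t$ accordingly. The corresponding integer vector $a$ satisfies
$$
a_0+a^\circ\cdot x^\circ+a_n\ell_{y'}(x^\circ)\equiv0,\qquad0<a_n\ll r_k^{-\nu},\qquad|a^\circ|\ll r_k^{-\nu}.
$$

All three phases respect \eqref{E:lambda}. Regard $a$ as an element of $\ZZ^{n+1}$ by inserting zeros. By (a), we have $|F_a|\ll r_k^{p-\nu}$ on the cell of $y'$. Since $p>\kappa\nu$, we can fix $h$ with $\nu/w_n<h<p-\nu$. For $T\asymp r_k^{-h}$ and $z=(x,f(x))$ with $x$ in that cell,
$$
|g_{T,1,z}\,a|\ll r_k^{p-\nu-h}+r_k^{hw_n-\nu}.
$$
The constant is the same in every cycle, and the right side tends to zero. By \eqref{E:dual}, a point lying in a cell of every level is not in $\Bad^f(\bw)$. By (c), this set is not $\alpha'$-winning for any $\alpha'\ge\alpha$.

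To treat all $\alpha$ at once, perform the construction for $\alpha=\frac12,\frac13,\dots$ around points of the $x_1$-axis that tend to infinity. Take them so far apart that the modifications of $|x|^2$ have disjoint supports, with only finitely many meeting any compact set. Both $p$-convexity and membership of $\Lip^{s'}$ are local properties, so the first assertion follows.

Finally, suppose that $p=2$. Then $s<2$, $m=n$ and $|\cdot|_*=|\cdot|$. We may start from $f_0=|x|^2/2$, with any centre and any $r_0\le1$, since \eqref{E:lambda} still holds at level $0$. The modification for a given $\alpha$ has $\Lip^{s'}$ norm $O_\alpha(r_0^{s-s'})$. All the Hessians are at least $\frac14$, because $\lambda_k\ge1$. We therefore place the initial cells for $\alpha=\frac12,\frac13,\dots$ disjointly in the unit ball, and make them so small that the sum of the norms is as small as we please. This completes the proof of Theorem~\ref{T:sharp}.\qed

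\end{document}
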